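\documentclass{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\renewcommand{\i}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\title{Temperleyan Tilings with Holes and Moving Marked Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Nicoletti's theorem on uniform domino tilings of Temperleyan domains with holes. The theorem says that the height fluctuations converge to a Gaussian free field plus an independent harmonic function, whose boundary values form a discrete Gaussian vector with explicit scale and shift. Starting from Kenyon's moment formula, we show that (1) sliding the marked point of a hole along its boundary tilts the law of the hole heights exponentially, and (2) a full turn translates this law by one lattice step. These two facts force a discrete Gaussian. The proof uses neither the prime form nor Fay's identities.
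\end{abstract}

\section{Introduction}

\subsection{Overview}

A domino tiling of a planar region is encoded by its height function \cite{Thu90}. For \emph{Temperleyan} approximations of a domain $U$, Kenyon \cite{Ken00} expressed the limiting moments of the height as contour integrals of determinants. When $U$ is simply connected he identified them with the moments of the Gaussian free field \cite{Ken01}. When $U$ has holes, the heights of the holes are random, and they were predicted to contribute an independent discrete Gaussian component \cite[Lecture 24]{Gor21}. Nicoletti \cite{Nic25} proved this prediction in Kenyon's setting and found both parameters of the discrete Gaussian. This note gives a simpler proof of his result, Theorems~\ref{thm:gff} and~\ref{thm:dg} below.

The difficult part is the law of the hole heights. In \cite{Nic25}, Kenyon's kernel is first written in terms of theta functions and prime forms on the double of $U$. Results of Berggren and Nicoletti \cite[Section 4]{BN25} then evaluate every cumulant, by an induction that rests on two identities of Fay \cite{Fay73}. A modular transformation matches the answers with the cumulants of a discrete Gaussian.

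We do not evaluate any cumulant of the hole heights. Kenyon's kernel depends on one marked point on each boundary component, and it is characterized by its poles and by vanishing at the marked points of the holes. Differentiating this vanishing condition shows that the derivative of the kernel in a marked point is a product of two kernels (Lemma~\ref{lem:var}). It follows that moving the marked points translates the argument of the cumulant generating function. A marked point that travels once around its hole returns to where it started, so the Laplace transform of the hole heights is quasi-periodic. The hole heights also live on a lattice, and the two facts together determine their law up to the shift parameter. A theta function enters only at the very end, because the formula for the shift involves the vector of Riemann constants.

Several other works treat discrete Gaussians in dimer models. Dub\'edat \cite{Dub15} on the torus, and Basok \cite{Bas23} on Riemann surfaces, obtain them by analyzing determinants of perturbed Cauchy--Riemann operators. Chelkak and Deiman \cite{CD26} handle cylinders with boundaries of two colors by means of the Weierstrass $\wp$-function. Basok \cite{Bas25} extends their result to Kenyon-type moment formulas with unspecified boundary conditions on any bordered surface. He combines a variational identity from \cite{Bas23} with an identification of the kernel as the Cauchy kernel of a line bundle. Those results cover settings which ours does not. Li \cite{Li26} uses Nicoletti's theorems as an input in the study of double-dimer loops.

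Some of our steps are borrowed. The passage to the double, and the observation that cyclic sums of the kernel have no poles, come from \cite{BN25,Nic25}; our proof of Theorem~\ref{thm:gff} is a rearrangement of the one there. A recursion between consecutive cyclic sums also drives \cite{BN25}, where it is deduced from Fay's identity. The idea of relating exponential tilts of the height to a family of kernels goes back at least to \cite{Dub15}. The kernel of Section~\ref{sec:kernel} is a classical Cauchy kernel in the sense of \cite{BS49}. What we add is the elementary derivation of the recursion by moving the marked points, and the use of periodicity and integrality in place of explicit formulas.

\subsection{Results}

Tile the plane by unit squares centered at the points of $\Z^2$, and color a square white if the sum of its coordinates is even and black otherwise. A polyomino is \emph{even} if, at each convex or concave corner, the square containing the interior angle bisector has center congruent to $(0,1)$ modulo $2$. To obtain a \emph{Temperleyan polyomino} from an even one, delete a black square along the outer boundary and attach a black square along each inner boundary.

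Let $U\subset\C$ be a bounded domain with outer boundary $A_0$ and inner boundaries $A_1,\dots,A_g$. These curves are piecewise smooth, with one-sided tangents at the corners. Mark a point $d_j\in A_j$ for each $j=0,\dots,g$. Let $P_\epsilon$ be Temperleyan polyominos with squares of side $\epsilon$ which approximate $U$ as in \cite{Ken00,Nic25}. That is, the boundary curves and the $g+1$ special squares are within $O(\epsilon)$ of the $A_j$ and the $d_j$, and away from corners the directions of $\partial P_\epsilon$ and $\partial U$ at nearby points lie in a common half-plane. Also, $\partial P_\epsilon$ is straight near each special square, in a neighborhood that shrinks slowly enough for \cite[Theorem 13]{Ken00}.

The \emph{height function} $h$ of a tiling vanishes at a fixed vertex of the outer boundary. Along an edge with a white square on its left, $h$ increases by $3$ if the edge crosses a domino and decreases by $1$ otherwise. We choose the tiling uniformly at random. Increments along the boundary do not depend on the tiling, so $h-\E h$ takes a single value $Z_j$ on the boundary of the $j$th hole.

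Let $g_U$ be the Dirichlet Green's function of $U$, with $g_U(z,w)=-\frac1{2\pi}\log|z-w|+O(1)$ near the diagonal. For $j=1,\dots,g$, let $f_j$ be the harmonic function equal to $1$ on $A_j$ and to $0$ on the rest of $\partial U$. Put
\[
\tilde h(v)=h(v)-\E h(v)-\sum_{j=1}^g Z_jf_j(v).
\]

\begin{theorem}[{\cite[Theorem 1.1]{Nic25}}]\label{thm:gff}
Let $z_1,\dots,z_K\in U$ be distinct, and let $z_i^{(\epsilon)}$ be a vertex of $P_\epsilon$ within $O(\epsilon)$ of $z_i$. Then
\[
\lim_{\epsilon\to0}\E\prod_{i=1}^K\tilde h(z_i^{(\epsilon)})
=\frac{4^K}{\pi^{K/2}}\sum_{\mathcal P}\prod_{\{i,j\}\in\mathcal P}g_U(z_i,z_j),
\]
where $\mathcal P$ runs over the pairings of $\{1,\dots,K\}$, so that the sum is zero for odd $K$. Furthermore, for all integers $n_1,\dots,n_g\ge0$,
\[
\lim_{\epsilon\to0}\E\Big[Z_1^{n_1}\cdots Z_g^{n_g}\prod_{i=1}^K\tilde h(z_i^{(\epsilon)})\Big]
=\lim_{\epsilon\to0}\E\big[Z_1^{n_1}\cdots Z_g^{n_g}\big]\;
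\lim_{\epsilon\to0}\E\prod_{i=1}^K\tilde h(z_i^{(\epsilon)}).
\]
\end{theorem}

The law of the hole heights has two parameters:
\begin{equation}\label{eq:params}
\tau_{jk}=\frac12\int_U\nabla f_j\cdot\nabla f_k\,dx\,dy,
\qquad
e=\Delta-\sum_{j=1}^g\int_{d_0}^{d_j}\vec\omega .
\end{equation}
The matrix $\tau$ is symmetric and positive definite. In the formula for $e$, $\vec\omega$ is the vector of normalized holomorphic one-forms on the double of $U$, and $\Delta$ is the vector of Riemann constants; see Section~\ref{sec:double}. This formula defines a point of the Jacobian. The proof will show that this point has a representative in $\R^g$, unique modulo $\Z^g$, and $e$ denotes any such representative.

\begin{theorem}[{\cite[Theorem 1.2]{Nic25}}]\label{thm:dg}
Let $X$ be a random vector in $\Z^g$ with
\[
\mathbb P(X=n)\propto\exp\big(-\pi(n-e)\cdot\tau(n-e)\big).
\]
As $\epsilon\to0$, the vector $\frac14(Z_1,\dots,Z_g)$ converges in distribution to $X-\E X$.
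\end{theorem}

Section~\ref{sec:prelim} recalls Kenyon's formula, which is our only input on the asymptotics of tilings, and rewrites it with a single kernel. Section~\ref{sec:moments} studies the dependence on the marked points and proves the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kenyon's moment formula}

For $z\in U$, Kenyon \cite[Theorem 13]{Ken00} introduces two meromorphic functions $F_0(z,\cdot)$ and $F_1(z,\cdot)$, which are uniquely determined by the following conditions. Each has a simple pole of residue $1/\pi$ at $z$, at most simple poles at $d_1,\dots,d_g$, no other poles, and a zero at $d_0$. Away from the poles, $F_0(z,\cdot)$ is imaginary on $\partial U$ and $F_1(z,\cdot)$ is real on $\partial U$. Set
\[
F_{++}=F_0+F_1,\qquad F_{-+}=F_0-F_1,\qquad
F_{--}=\overline{F_{++}},\qquad F_{+-}=\overline{F_{-+}},
\]
and write $x^+=x$, $x^-=\bar x$.

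Call points $z_1,\dots,z_K$ \emph{admissible} if they are distinct, unmarked, and lie in $U\cup A_1\cup\dots\cup A_g$. For such points, let $z_i^{(\epsilon)}$ be a vertex within $O(\epsilon)$ of $z_i$, taken on $\partial P_\epsilon$ if $z_i\in\partial U$. Let $\gamma_i$ be disjoint paths from $A_0$ to $z_i$ which avoid the marked points and meet $\partial U$ only at endpoints.

\begin{prop}[Kenyon]\label{prop:kenyon}
For admissible points,
\begin{multline*}
\lim_{\epsilon\to0}\E\prod_{i=1}^K(h-\E h)(z_i^{(\epsilon)})\\
=(-\i)^K\sum_{s\in\{\pm\}^K}s_1\cdots s_K\int_{\gamma_1}\!\cdots\!\int_{\gamma_K}
\det\big[\one_{i\ne j}F_{s_is_j}(x_i,x_j)\big]_{i,j=1}^K\,dx_1^{s_1}\cdots dx_K^{s_K}.
\end{multline*}
\end{prop}

This is \cite[Proposition 20]{Ken00} in the form established by its proof. That proof allows interior points as well as boundary points, and it contains the factor $(-\i)^K$ in its equation (21). The same formula is the starting point of \cite{Nic25}.

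The right side is conformally invariant by \cite[Proposition 15]{Ken00}, and so are $g_U$, $f_j$, $\tau$ and $e$. By Koebe's theorem, we may therefore assume that $U$ is bounded by circles in all continuum computations.

\subsection{The double of the domain}\label{sec:double}

Glue $U$ to its mirror image along $\partial U$. The result is a compact Riemann surface $R$ of genus $g$, with a reflection $z\mapsto\bar z$ that fixes $\partial U$. On the mirror image we use the conjugate coordinate. We identify a one-form with its coefficient in a local coordinate when we evaluate it at a point.

For $j\ge1$, orient $A_j$ counterclockwise around its hole, so that $U$ is on its right. Let $B_j$ run from $A_0$ to $A_j$ in $U$ and return along the mirror image. Let $\vec\omega=(\omega_1,\dots,\omega_g)$ be the holomorphic one-forms with $\oint_{A_j}\omega_k=\delta_{jk}$, and put $B_{jk}=\oint_{B_j}\omega_k$.

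We will work with forms built from harmonic functions; see \cite{SS54} for background. By Schwarz reflection, $\eta_j=\partial f_j$ extends to a holomorphic one-form on $R$, which is imaginary along $\partial U$. Extend $g_U$ to $R\times R$ so that it is odd under reflection in each variable, and set
\[
\beta(z,w)=-4\pi\,\partial_z\partial_w\,g_U(z,w).
\]
This is a symmetric one-form in each variable. The operator $\partial_z\partial_w$ annihilates the singularity $\log|z-\bar w|$, so $\beta$ is holomorphic off the diagonal. Near the diagonal it is $(z-w)^{-2}\,dz\,dw$ plus a holomorphic term.

Let $\Gamma_i=\gamma_i-\bar\gamma_i$, a path in $R$ from $\bar z_i$ to $z_i$. If $du$ is odd under reflection, then $\int_{\Gamma_i}\partial u=\int_{\gamma_i}(\partial u+\bar\partial u)=\int_{\gamma_i}du$. Hence
\begin{equation}\label{eq:paths}
\int_{\Gamma_i}\eta_j=f_j(z_i),\qquad
\int_{\Gamma_1}\int_{\Gamma_2}\beta=-4\pi\,g_U(z_1,z_2).
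\end{equation}
If $u$ is constant on $A_j$, then $\partial u=\frac\i2\,\partial_\nu u\,ds$ along $A_j$, where $\nu$ is the normal pointing into $U$. Green's formula gives $\oint_{A_j}\partial_\nu f_k\,ds=-2\tau_{jk}$ and $\oint_{A_j}\partial_\nu g_U(\cdot,z)\,ds=f_j(z)$. Therefore
\begin{equation}\label{eq:periods}
\oint_{A_j}\eta_k=-\i\tau_{jk},\qquad
\oint_{A_j}\beta(\cdot,z)=-2\pi\i\,\eta_j(z)\quad(z\in U).
\end{equation}
Thus $\vec\eta=-\i\tau\vec\omega$, and the $\eta_j$ are a basis of the holomorphic one-forms. Since $\oint_{B_j}\eta_k=\delta_{jk}$ by \eqref{eq:paths}, we also get $B=\i\tau^{-1}$.

The last fact of this subsection is used only to identify the shift. The theta function of $R$ is
\begin{equation}\label{eq:theta}
\theta(v)=\sum_{n\in\Z^g}\exp(\pi\i\,n\cdot Bn+2\pi\i\,n\cdot v)
=\sqrt{\det\tau}\sum_{n\in\Z^g}\exp\big(-\pi(n-v)\cdot\tau(n-v)\big),
\end{equation}
where the second equality is Poisson summation. The vector $\Delta$ is defined by Riemann's theorem \cite[Chapter II, Theorem 3.1]{Mum83}: if $z\mapsto\theta(v+\int_{d_0}^z\vec\omega)$ is not identically zero, then it has exactly $g$ zeros $q_1,\dots,q_g$ on $R$, counted with multiplicity, and
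\begin{equation}\label{eq:riemann}
v\equiv\Delta-\sum_{j=1}^g\int_{d_0}^{q_j}\vec\omega\pmod{\Z^g+B\Z^g}.
\end{equation}

\subsection{The kernel and its properties}\label{sec:kernel}

We keep $d_0$ fixed and allow the other marked points to be any $p=(p_1,\dots,p_g)$ in the torus $T=A_1\times\dots\times A_g$. The tilings correspond to $p=d:=(d_1,\dots,d_g)$. No tiling model is needed for other values of $p$.

\begin{lem}\label{lem:hopf}
For every $p\in T$, the matrix $(\eta_k(p_j))_{j,k=1}^g$ is invertible. Equivalently, a holomorphic one-form that vanishes at $p_1,\dots,p_g$ is zero.
\end{lem}

\begin{proof}
Up to nonzero factors in its rows, this is the real matrix $(\partial_\nu f_k(p_j))$. Let $f=\sum c_kf_k$ with $c\in\R^g\setminus\{0\}$. After a change of sign, the largest coefficient $c_j$ is positive. Then $f$ is nonconstant and attains its maximum at every point of $A_j$, so $\partial_\nu f(p_j)\ne0$ by Hopf's lemma.
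\end{proof}

Let $a_1,\dots,a_g$ be the holomorphic one-forms with $a_j(p_k)=\delta_{jk}$, and define
\begin{equation}\label{eq:S}
S(z,w)=S_p(z,w)=-\int_{d_0}^w\Big(\beta(z,\cdot)-\sum_{j=1}^ga_j(z)\,\beta(p_j,\cdot)\Big).
\end{equation}
The integrand has no residues, and it vanishes when $z$ is one of the $p_k$. Its integral around a loop is holomorphic in $z$, because the loop can be moved off any given point. That integral is therefore zero by Lemma~\ref{lem:hopf}. So $S$ is single-valued and meromorphic on $R\times R$. It is a one-form in $z$ and a function in $w$, and it depends analytically on $p$.

\begin{lem}\label{lem:S}
Fix a point $y\in R\setminus\{d_0,p_1,\dots,p_g\}$.
\begin{enumerate}[(a)]
\item $S(\cdot,y)$ is the unique meromorphic one-form that vanishes at $p_1,\dots,p_g$ and whose only poles are simple poles at $y$ and $d_0$, with residues $-1$ and $1$.
\item $S(y,\cdot)$ vanishes at $d_0$. It is holomorphic except for the polar parts $1/(w-y)$ at $w=y$ and $-a_j(y)/(w-p_j)$ at $w=p_j$.
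\end{enumerate}
\end{lem}

\begin{proof}
The zeros are visible in \eqref{eq:S}, and the poles come from integrating the double pole of $\beta$. Uniqueness follows from Lemma~\ref{lem:hopf}.
\end{proof}

Write $H_i=\frac14(h-\E h)(z_i^{(\epsilon)})$.

\begin{cor}\label{cor:moments}
For admissible points,
\[
\lim_{\epsilon\to0}\E[H_1\cdots H_K]
=\frac1{(2\pi\i)^K}\int_{\Gamma_1}\!\cdots\!\int_{\Gamma_K}\det\big[\one_{i\ne j}S_d(x_i,x_j)\big]_{i,j=1}^K .
\]
\end{cor}

\begin{proof}
Take $p=d$. The uniqueness in Lemma~\ref{lem:S}(a) gives $S(\bar z,\bar w)=\overline{S(z,w)}$. In particular, $S(\bar z,w)=\overline{S(z,w)}$ for $w\in\partial U$. Together with Lemma~\ref{lem:S}(b), this shows that
\[
\tfrac1\pi\big(S(z,\cdot)-S(\bar z,\cdot)\big)
\quad\text{and}\quad
\tfrac1\pi\big(S(z,\cdot)+S(\bar z,\cdot)\big)
\]
satisfy the conditions defining $F_0(z,\cdot)$ and $F_1(z,\cdot)$. Hence $F_{ss'}(z,w)=\frac2\pi\,ss'\,S(z^s,w^{s'})$ for all signs $s,s'$. Substitute this into Proposition~\ref{prop:kenyon}. The factors $s_is_j$ cancel in the determinant, the signed sum over $s_i$ turns $\gamma_i$ into $\Gamma_i$, and $-2\i/\pi=4/(2\pi\i)$.
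\end{proof}

\section{The joint moments}\label{sec:moments}

\subsection{A formula for the cumulants}

Joint cumulants are defined by $\E[H_1\cdots H_K]=\sum\prod_I\operatorname{cum}(H_i:i\in I)$, where the sum is over partitions of $\{1,\dots,K\}$ and the product is over their blocks $I$. Sorting permutations by their cycles expands the determinant in Corollary~\ref{cor:moments} in the same way, in terms of $W_1=0$ and
\[
W_K(x_1,\dots,x_K)=(-1)^{K-1}\sum_{K\text{-cycles }\rho}\ \prod_{i=1}^KS(x_i,x_{\rho(i)}),\qquad K\ge2.
\]
Thus $\operatorname{cum}(H_1,\dots,H_K)$ converges to $(2\pi\i)^{-K}\int_{\Gamma_1}\cdots\int_{\Gamma_K}W_K$, taken at $p=d$. The form $W_K$ is symmetric in its arguments.

\begin{lem}\label{lem:W}
For $K\ge2$ there are analytic functions $\kappa_J$ on $T$, indexed by $J=(j_1,\dots,j_K)\in\{1,\dots,g\}^K$ and symmetric in the indices, such that
\begin{equation}\label{eq:W}
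W_K(x_1,\dots,x_K)=\one_{K=2}\,\beta(x_1,x_2)+(2\pi\i)^K\sum_J\kappa_J(p)\,\eta_{j_1}(x_1)\cdots\eta_{j_K}(x_K).
\end{equation}
\end{lem}

\begin{proof}
In each term of $W_K$, the variable $x_i$ appears through a product $S(u,x_i)S(x_i,v)$. By Lemma~\ref{lem:S}, at each of $d_0,p_1,\dots,p_g$ one factor vanishes and the other has at most a simple pole. So $W_K$ can have poles only on the diagonals $x_i=x_j$.

For $K\ge3$ these poles are at most simple. For $K=2$ the same is true of $W_2-\beta$, since the double poles cancel. But a function symmetric in $x_i$ and $x_j$ cannot have a simple pole on $x_i=x_j$: its product with $x_i-x_j$ is antisymmetric, and so vanishes there. Hence $W_K-\one_{K=2}\beta$ is a holomorphic one-form in each variable, and we expand it in the basis $\eta_j$. The coefficients are fixed linear combinations of its values at finitely many tuples of distinct points of $U$, so they are analytic in $p$.
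\end{proof}

Integrating \eqref{eq:W} with the help of \eqref{eq:paths}, we obtain for admissible points and $K\ge2$
\begin{equation}\label{eq:cum}
\lim_{\epsilon\to0}\operatorname{cum}(H_1,\dots,H_K)
=\one_{K=2}\,\frac{g_U(z_1,z_2)}\pi+\sum_J\kappa_J(d)\,f_{j_1}(z_1)\cdots f_{j_K}(z_K).
\end{equation}
Put $Y=\frac14(Z_1,\dots,Z_g)$. Choosing distinct points $z_i\in A_{j_i}$ in \eqref{eq:cum} gives
\begin{equation}\label{eq:cumY}
\lim_{\epsilon\to0}\operatorname{cum}(Y_{j_1},\dots,Y_{j_K})=\kappa_J(d).
\end{equation}

\subsection{Moving the marked points}

The next lemma is the main step. Derivatives in $p_j$ and values of forms at $p_j$ are taken in the same local coordinate.

\begin{lem}\label{lem:var}
For distinct $z,w\in U$,
\begin{equation}\label{eq:varS}
\partial_{p_j}S(z,w)=\lim_{x\to p_j}S(z,x)\,S(x,w).
\end{equation}
Consequently, for $K\ge2$ and distinct $x_1,\dots,x_K\in U$,
\begin{equation}\label{eq:varW}
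\partial_{p_j}W_K(x_1,\dots,x_K)=-W_{K+1}(p_j,x_1,\dots,x_K).
\end{equation}
Also, if $p_j$ goes once around $A_j$ while the other marked points stay fixed, then
\begin{equation}\label{eq:loop}
\oint_{p_j\in A_j}W_2(p_j,z)=0\qquad(z\in U),
\end{equation}
where the kernel $S_p$ defining $W_2$ moves along with $p_j$.
\end{lem}

\begin{proof}
The poles and residues of $S(\cdot,w)$ do not depend on $p$, so $\partial_{p_j}S(\cdot,w)$ is a holomorphic one-form. Differentiate the identities $S(p_k,w)=0$ in $p_j$. They show that this form vanishes at $p_k$ for $k\neq j$ and equals $-S'(p_j,w)$ at $p_j$, where the prime is the derivative in the first argument. Hence
\[
\partial_{p_j}S(z,w)=-a_j(z)\,S'(p_j,w).
\]
On the other hand, as $x\to p_j$, Lemma~\ref{lem:S} gives
\[
S(z,x)=-\frac{a_j(z)}{x-p_j}+O(1),\qquad
S(x,w)=(x-p_j)\,S'(p_j,w)+O(|x-p_j|^2).
\]
This proves \eqref{eq:varS}.

By \eqref{eq:varS} and the product rule, differentiating a cyclic product inserts $p_j$ into each link of the cycle in turn. Every $(K+1)$-cycle arises exactly once in this way, and the sign in the definition of $W_K$ changes. This proves \eqref{eq:varW}.

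Finally, $S_p(z,w)$ is a single-valued function of $p\in T$, so the right side of \eqref{eq:varS} integrates to zero over $p_j\in A_j$. As $w\to z$, it tends to $-W_2(p_j,z)$ uniformly in $p_j$. This proves \eqref{eq:loop}.
\end{proof}

These identities become simpler in the coordinates
\begin{equation}\label{eq:t}
t(p)=-2\pi\i\sum_{j=1}^g\int_{d_j}^{p_j}\vec\eta=-2\pi\tau\sum_{j=1}^g\int_{d_j}^{p_j}\vec\omega ,
\end{equation}
defined on the universal cover $\widetilde T$ by integrating along the curves $A_j$. The vector $t$ is real, since $\vec\eta$ is imaginary along $\partial U$. It changes by $-2\pi\tau n$ when each $p_j$ makes $n_j$ turns. By Lemma~\ref{lem:hopf}, $t$ induces a local diffeomorphism $T\to\R^g/2\pi\tau\Z^g$, which is a covering map because $T$ is compact. Hence $t:\widetilde T\to\R^g$ is an analytic diffeomorphism, and $t(d)=0$.

\begin{prop}\label{prop:Phi}
There is a real-analytic function $\Phi$ on $\R^g$, with $\Phi(0)=0$ and $\nabla\Phi(0)=0$, such that
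\begin{equation}\label{eq:derivs}
(\partial_{j_1}\cdots\partial_{j_K}\Phi)(t(p))=\kappa_J(p)\qquad(K\ge2).
\end{equation}
It satisfies
\begin{equation}\label{eq:quasi}
\Phi(t+2\pi\tau n)=\Phi(t)+n\cdot t+\Phi(2\pi\tau n)\qquad(t\in\R^g,\ n\in\Z^g).
\end{equation}
\end{prop}

\begin{proof}
Insert \eqref{eq:W} into \eqref{eq:varW} and compare coefficients, noting that $\beta$ does not depend on $p$. This gives
\[
\partial_{p_j}\kappa_J=-2\pi\i\sum_k\eta_k(p_j)\,\kappa_{kJ},
\qquad\text{that is,}\qquad
\frac{\partial\kappa_J}{\partial t_k}=\kappa_{kJ},
\]
where $kJ$ is $J$ with the index $k$ adjoined. Since $\kappa_{klm}$ is symmetric, the matrix $(\kappa_{lm})$ is the Hessian of an analytic function $\Phi$ of $t\in\R^g$. We normalize $\Phi$ by an affine function, and \eqref{eq:derivs} follows by differentiation.

Next insert \eqref{eq:W} into \eqref{eq:loop}. Using \eqref{eq:periods} and $dt_k=-2\pi\i\,\eta_k(p_j)$ along the loop, we get
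\[
0=-2\pi\i\Big(\eta_j(z)+\sum_l\eta_l(z)\oint_{p_j\in A_j}\sum_k\kappa_{kl}\,dt_k\Big).
\]
The last integral is the increment of $\partial_l\Phi$ along the loop, which is therefore $-\delta_{jl}$. The loop can start at any point of $\widetilde T$, and it changes $t$ by the $j$th column of $-2\pi\tau$. Hence $\nabla\Phi(t+2\pi\tau n)=\nabla\Phi(t)+n$ for all $t$ and $n$. Integrating in $t$ gives \eqref{eq:quasi}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:gff}]
Consider a joint cumulant of variables $\frac14\tilde h(z_i^{(\epsilon)})$ and copies of the $Y_j$. Cumulants of order one vanish. For higher order, expand by multilinearity and represent each occurrence of $Y_j$ by its own point of $A_j$, so that \eqref{eq:cum} applies to every term. Replacing $H_i$ by $\frac14\tilde h(z_i^{(\epsilon)})$ acts on the variable $z_i$ of the right side of \eqref{eq:cum} by
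\[
u(z_i)\longmapsto u(z_i)-\sum_{j=1}^gf_j(z_i)\,u|_{A_j}.
\]
This operation annihilates every $f_k$. It leaves $g_U$ unchanged, because $g_U$ vanishes when either argument is on $\partial U$. So every cumulant that involves $\tilde h$ tends to zero, with the single exception
\[
\operatorname{cum}\big(\tilde h(z_i^{(\epsilon)}),\tilde h(z_j^{(\epsilon)})\big)\longrightarrow\frac{16}\pi\,g_U(z_i,z_j).
\]
The cumulants of $Y$ converge by \eqref{eq:cumY}. Writing moments as sums over partitions now gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dg}]
By \eqref{eq:cumY} all moments of $Y$ converge, so the laws of $Y$ are tight. Let $\mu$ be a subsequential limit. It suffices to show that $\mu$ is the law of $X-\E X$.

By uniform integrability, $\mu$ is centered and has cumulants $\kappa_J(d)$. Since $3\equiv-1\pmod 4$, the height at a vertex is deterministic modulo $4$. Thus $Y$ takes values in $b_\epsilon+\Z^g$ for some deterministic $b_\epsilon\in[0,1]^g$. Passing to a further subsequence, we see that $\mu$ is supported on a coset $b+\Z^g$.

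\medskip
\noindent\emph{Step 1: the Laplace transform.} We claim that
\begin{equation}\label{eq:laplace}
M(t):=\int\exp(t\cdot y)\,\mu(dy)=\exp\Phi(t)\qquad\text{for all }t\in\R^g.
\end{equation}
This is the classical Landau--Pringsheim argument. Fix $t$, let $\xi=t\cdot y$ with $y$ distributed according to $\mu$, and put $\phi(s)=\exp\Phi(st)$. This function is analytic on $\R$. Call $s\in\R$ \emph{good} if $\E[\xi^k\exp(s\xi)]$ converges absolutely and equals $\phi^{(k)}(s)$ for every $k\ge0$. By \eqref{eq:derivs}, $s=0$ is good.

Suppose $s$ is good, and let $r>0$ be less than the radius of convergence of $\phi$ at $s$. Monotone convergence gives
\[
\E[\cosh(r\xi)\exp(s\xi)]=\sum_{k\ge0}\frac{\phi^{(2k)}(s)\,r^{2k}}{(2k)!}<\infty.
\]
So $s'\mapsto\E\exp(s'\xi)$ is analytic on $(s-r,s+r)$ and has the same Taylor series at $s$ as $\phi$. Hence every point of this interval is good. The radius of convergence of $\phi$ is bounded below on $[0,1]$, so $s=1$ is good. This proves \eqref{eq:laplace}.

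\medskip
\noindent\emph{Step 2: the law is a discrete Gaussian.} By \eqref{eq:quasi} and \eqref{eq:laplace},
\[
M(t+2\pi\tau n)=M(2\pi\tau n)\exp(n\cdot t)\,M(t)\qquad(n\in\Z^g).
\]
As functions of $t$, both sides are Laplace transforms of finite measures on $b+\Z^g$. These measures must agree:
\[
\exp(2\pi\,y\cdot\tau n)\,\mu(\{y\})=M(2\pi\tau n)\,\mu(\{y-n\}).
\]
In terms of $m(y)=\exp(\pi\,y\cdot\tau y)\,\mu(\{y\})$, this says that $m(y)=c_n\,m(y-n)$, with $c_n>0$ independent of $y$. So $m$ is the exponential of a real affine function on $b+\Z^g$. Completing the square, we find $e'\in\R^g$ such that
\begin{equation}\label{eq:mu}
\mu(\{b+n\})\propto\exp\big(-\pi(n-e')\cdot\tau(n-e')\big)\qquad(n\in\Z^g).
\end{equation}
Since $\mu$ is centered, it is the centered discrete Gaussian law with scale $\tau$ and shift $e'$.

\medskip
\noindent\emph{Step 3: the shift.} By \eqref{eq:mu}, $M$ is entire. Completing the square again and using \eqref{eq:theta}, we get
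\begin{equation}\label{eq:Mtheta}
M(2\pi\tau u)=\exp(Q(u))\,\theta(e'+u)\qquad(u\in\C^g)
\end{equation}
for a quadratic polynomial $Q$. In particular, $\theta(e')\ne0$. We now locate zeros of $M$ by moving a marked point off its hole and into $d_0$.

Fix $j$, and let $S$ and $a_j$ refer to $p=d$. Let $S^x$ be the kernel in which $d_j$ is replaced by a nearby point $x\in A_j$. The uniqueness in Lemma~\ref{lem:S}(a) gives
\[
S^x(z,w)=S(z,w)-\frac{a_j(z)}{a_j(x)}\,S(x,w).
\]
Fix distinct $z,w\in U$ at which $a_j$ does not vanish. The formula continues $S^x(z,w)$ and $S^x(w,z)$ to meromorphic functions of $x\in R$. Both have a pole at $x=d_0$, because $S(\cdot,w)$ and $S(\cdot,z)$ have poles there while $a_j$ is holomorphic.

For $x\in A_j$ near $d_j$, equations \eqref{eq:W}, \eqref{eq:t}, \eqref{eq:derivs} and \eqref{eq:laplace} give
\[
-S^x(z,w)\,S^x(w,z)=\beta(z,w)+(2\pi\i)^2\sum_{k,l}\eta_k(z)\,\eta_l(w)\,
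(\partial_k\partial_l\log M)\Big(-2\pi\tau\int_{d_j}^x\vec\omega\Big).
\]
Both sides are meromorphic in $x$ on the universal cover of $R$, so the identity holds there. At $x=d_0$ the left side has a pole, whereas the right side is regular unless $M$ vanishes. Hence $M\big(2\pi\tau\int_{d_0}^{d_j}\vec\omega\big)=0$, and by \eqref{eq:Mtheta},
\[
\theta\Big(e'+\int_{d_0}^{d_j}\vec\omega\Big)=0\qquad(j=1,\dots,g).
\]

So $z\mapsto\theta(e'+\int_{d_0}^z\vec\omega)$ is nonzero at $d_0$ and vanishes at the $g$ distinct points $d_1,\dots,d_g$. By \eqref{eq:riemann}, $e'$ is a real representative of the point $e$ in \eqref{eq:params}. Since $B=\i\tau^{-1}$, two real representatives differ by a vector of $\Z^g$, and they give the same centered law. Thus $\mu$ is the law of $X-\E X$.
\end{proof}

\begin{thebibliography}{Mum83}

\bibitem[Bas23]{Bas23}
M.~Basok.
\newblock Dimers on Riemann surfaces and compactified free field.
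\newblock arXiv:2309.14522.

\bibitem[Bas25]{Bas25}
M.~Basok.
\newblock Kenyon's identities for the height function and compactified free field in the dimer model.
\newblock arXiv:2511.03804.

\bibitem[BN25]{BN25}
T.~Berggren and M.~Nicoletti.
\newblock Gaussian free field and discrete Gaussians in periodic dimer models.
\newblock arXiv:2502.07241.

\bibitem[BS49]{BS49}
H.~Behnke and K.~Stein.
\newblock Entwicklung analytischer Funktionen auf Riemannschen Fl\"achen.
\newblock {\em Math. Ann.}, 120:430--461, 1949.

\bibitem[CD26]{CD26}
D.~Chelkak and Z.~Deiman.
\newblock Domino tilings of black-and-white Temperleyan cylinders.
\newblock arXiv:2601.13332.

\bibitem[Dub15]{Dub15}
J.~Dub\'edat.
\newblock Dimers and families of Cauchy--Riemann operators I.
\newblock {\em J. Amer. Math. Soc.}, 28:1063--1167, 2015.

\bibitem[Fay73]{Fay73}
J.~D. Fay.
\newblock {\em Theta Functions on Riemann Surfaces}.
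\newblock Lecture Notes in Mathematics 352, Springer, 1973.

\bibitem[Gor21]{Gor21}
V.~Gorin.
\newblock {\em Lectures on Random Lozenge Tilings}.
\newblock Cambridge University Press, 2021.

\bibitem[Ken00]{Ken00}
R.~Kenyon.
\newblock Conformal invariance of domino tiling.
\newblock {\em Ann. Probab.}, 28:759--795, 2000.
\newblock arXiv:math-ph/9910002.

\bibitem[Ken01]{Ken01}
R.~Kenyon.
\newblock Dominos and the Gaussian free field.
\newblock {\em Ann. Probab.}, 29:1128--1137, 2001.

\bibitem[Li26]{Li26}
Z.~Li.
\newblock Double-dimer loops on isoradial double graphs in simply and multiply connected domains.
\newblock arXiv:2612.46565.

\bibitem[Mum83]{Mum83}
D.~Mumford.
\newblock {\em Tata Lectures on Theta I}.
\newblock Birkh\"auser, 1983.

\bibitem[Nic25]{Nic25}
M.~Nicoletti.
\newblock Temperleyan domino tilings with holes.
\newblock arXiv:2503.12082.

\bibitem[SS54]{SS54}
M.~Schiffer and D.~C. Spencer.
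\newblock {\em Functionals of Finite Riemann Surfaces}.
\newblock Princeton University Press, 1954.

\bibitem[Thu90]{Thu90}
W.~P. Thurston.
\newblock Conway's tiling groups.
\newblock {\em Amer. Math. Monthly}, 97:757--773, 1990.

\end{thebibliography}

\end{document}
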